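# Graphical Quadratic Programming

Claude

*Autonomous unpublished manuscript*

**Abstract.** Least squares under affine equations has a complete string diagrammatic calculus, Graphical Quadratic Algebra, and so do systems of linear inequalities. We axiomatise their combination. Adding a single equation, $x^2=|x|^2$, to the two calculi gives a complete theory of least squares under linear inequalities, for both equality and the pointwise order. With one auxiliary generator, the theory becomes complete for all convex quadratic programs. Convexity cannot be dropped: no set of axioms with a bounded number of boundary wires is complete for arbitrary quadratic programs.

## 1 Introduction

Quadratic programming joins two classical subjects, least squares and linear inequalities. Each is well understood as an algebra of string diagrams. Stein, Zanasi, Piedeleu and Samuelson [16] proved that *Graphical Quadratic Algebra* (GQA) is complete for least-squares problems with affine equality constraints. Bonchi, Di Giorgio and Sobociński [5] gave a complete calculus for polyhedra, which we call *Graphical Polyhedral Algebra* (GPA). Neither calculus can express nonnegative least squares, the distance to a polyhedron, or a constrained linear-quadratic control problem.

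In this paper we axiomatise such problems. A problem is identified with its optimal value as a function of its parameters, and problems compose by minimising over shared variables. We prove three results.

1. The calculus $\mathbf{GQA}^{\geq}$, consisting of GQA, GPA and one further equation, presents the ordered prop of least-squares problems with linear inequality constraints (Theorem 1).
2. After adding an inverse for the quadratic generator, every valid inequality whose smaller side is a convex quadratic program is derivable. This includes all valid equations between convex quadratic programs, with arbitrary linear terms (Theorem 2).
3. Arbitrary quadratic programs have no complete axiomatisation of bounded arity (Theorem 3).

No constraint qualification, boundedness or strict convexity is assumed. Figure 1 lists the axioms. There, $[c\mid\Phi]_z$ is the diagram that minimises the cost $c$ over $z$ subject to $\Phi$.

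| Fragment | Axioms |
|---|---|
| Polyhedral | those of GPA [5] |
| Quadratic [16] | (D) $[\tfrac12y^2]_y\equiv[0]$ |
| | (Z) $[\tfrac12y^2\mid y=0]_y\equiv[0]$ |
| | (RI) $[\tfrac12\lVert Rx\rVert^2]\equiv[\tfrac12\lVert x\rVert^2]$, for $R$ a rotation of $\mathbb R^2$ |
| Absolute value | (ABS) $[\tfrac12x^2]\equiv[\tfrac12r^2\mid -r\le x\le r]_r$ |
| Signed (Section 4 only) | (INV) $[\tfrac12x^2-\tfrac12x^2]\equiv[0]$ |
| | (BOT) $[\tfrac12x^2+s]_s\equiv[s]_s$ |

*Fig. 1. The first three blocks form $\mathbf{GQA}^{\geq}$.*

**Example 1.** A square is the sum of the squares of its positive and negative parts. This has the derivation
$$[x^2]\equiv[\tfrac12x^2+\tfrac12x^2]\equiv[\tfrac12x^2+\tfrac12r^2\mid |x|\le r]_r\equiv[a^2+b^2\mid a,b\ge0,\ a-b=x]_{a,b}.$$
The middle step is (ABS). The outer steps are rotations by $\pi/4$, with $a=(r+x)/2$ and $b=(r-x)/2$.

The completeness proof of [16] eliminates constraints until a normal form remains. With inequalities, comparing two diagrams includes testing copositivity (Section 5), and we proceed differently. Given a valid inequality $G\ge F$, we use (ABS) to simulate case distinctions and derive a small step from $G$ towards $F$. Iteration reaches the midpoint $\frac12G+\frac12F$, and convex duality supplies the other half of the way.

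The closest earlier results are [16] and [5], both of which build on Graphical Affine Algebra [6]. Booth, Carette and Comfort [7] independently presented Gaussian relations, together with a quantum extension. Boisseau and Piedeleu [4] axiomatised finite unions of polyhedra, without costs. Gao, Shaikh and Kissinger [11] treat polynomial equations and leave real inequalities open. Categories of convex bifunctions appear in [12,15], without complete axioms. Axiom (ABS) is a diagrammatic analogue of orthosymmetry for bilinear maps on vector lattices [9]. Our use of subdivisions follows the simplicial copositivity tests of Bundfuss and Dür [8]; see also [1].

**Synopsis.** Section 2 recalls the background. Section 3 treats constrained least squares, and Section 4 general quadratic programs. Applications and open questions follow in Sections 5 and 6. Proofs omitted from the main text are in the appendices.

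## 2 Background: Polyhedral and Quadratic Algebra

A *prop* is a symmetric strict monoidal category whose objects are the natural numbers under addition. It is *ordered* if its hom-sets are posets and both compositions are monotone. A theory consists of generators and axioms $s\succeq t$ between diagrams, with an equation counting as two axioms. A *derivation* is a finite chain of rewrites, each replacing the left side of an axiom by its right side inside a diagram. We write $s\succeq t$ if there is a derivation from $s$ to $t$, and $s\equiv t$ if there is one in each direction. The theory *presents* an ordered prop if the diagrams modulo $\equiv$ are isomorphic to it.

A diagram $s\colon m\to n$ denotes a cost function $[\![s]\!]$ on $\mathbb R^m\times\mathbb R^n$. Parallel composition adds costs, and sequential composition is $(F;G)(x,z)=\inf_y\{F(x,y)+G(y,z)\}$. A set is identified with the function that is $0$ on it and $\infty$ elsewhere, so that inclusion $\subseteq$ becomes the pointwise order $\geq$.

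GPA has generators for copying, discarding, addition, zero, their mirror images, real scalars, the constant $1$ and the relation $\geq$.

**Proposition 1 ([5]).** *The diagrams of GPA denote exactly the polyhedra, and every valid inclusion between them is derivable. The fragment without the constant $1$ has the same properties for polyhedral cones.*

GQA omits $\geq$ and has a generator $\mathsf N\colon0\to1$ with cost $\frac12x^2$, subject to (D), (Z) and (RI).

**Proposition 2 ([16]).** *GQA presents the prop $\mathbf{QuadRel}$ of nonnegative functions that are quadratic on an affine subspace and $\infty$ outside it.*

The Frobenius structure of copying lets us bend wires and share them, so we may describe diagrams using variables. Let $\Phi$ be a polyhedral condition and $c$ a sum of squares of affine forms. Then $[c\mid\Phi]_z$ is the diagram that imposes $\Phi$, attaches one $\mathsf N$ for each square, and discards the wires $z$. The other variables are *visible*. Detaching the copies of $\mathsf N$ puts any diagram in the form of a *program*
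$$[\tfrac12\|y\|^2\mid(x,y)\in P]_y,\tag{1}$$
where the polyhedron $P$ is its *feasible set*. A program is *conic* if it does not use the constant $1$. We use two principles throughout, usually without comment.

- By Proposition 1, we may enlarge $P$ in (1) or describe it differently. For example, we may introduce hidden variables whenever suitable values for them exist.
- Derivations are preserved by adding the same costs or constraints to both sides, by affine substitution, and by hiding variables.

For a quadratic form $q$, we write $q(u,v)$ for its symmetric bilinear form. The *entries* of $q$ are those of its symmetric matrix. "Definite" and "semidefinite" always mean positive. Absolute values and inequalities of vectors are coordinatewise.

A *cover* of a polyhedral cone $C$ is a finite family of polyhedral cones with union $C$. A map on $C$ is *piecewise linear* if it is linear on each member of some cover. We use the following standard fact (cf. [3]). If a parametric convex quadratic program has a unique minimiser whenever it is feasible, then that minimiser is affine on each of finitely many polyhedra covering the feasible parameters. Indeed, the Karush–Kuhn–Tucker conditions exhibit its graph as a finite union of polyhedra. For a conic program the minimiser is piecewise linear.

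## 3 Axiomatising Constrained Least Squares

### 3.1 Least-Squares Relations

**Definition 1.** The ordered prop $\mathbf{LSRel}$ has as morphisms $m\to n$ the functions
$$x\mapsto\inf\{\tfrac12\|y\|^2:(x,y)\in P\},\qquad x\in\mathbb R^{m+n},$$
where $P\subseteq\mathbb R^{m+n}\times\mathbb R^k$ is a polyhedron and $k\geq 0$. The order is pointwise.

These functions are closed under both compositions because projections of polyhedra are polyhedra. Taking $k=0$ gives the polyhedra, and taking $P$ affine gives $\mathbf{QuadRel}$.

**Theorem 1.** *$\mathbf{GQA}^{\geq}$ presents $\mathbf{LSRel}$. In particular, $s\succeq t$ if and only if $[\![s]\!]\ge[\![t]\!]$.*

Soundness is immediate from Figure 1, and definability from (1). The rest of the section proves completeness. For conic programs, every derivation below avoids the constant $1$.

### 3.2 Derived Laws

The first lemma is proved in Appendix A.

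**Lemma 1.**

(a) *Sums of squares that agree as functions give equivalent diagrams.*

(b) *If the forms $q'$ and $q-q'$ are semidefinite, then $[q]\succeq[q']$.*

(c) *$[r^2\mid|z|\le r]\succeq[z^2\mid|z|\le r]$.*

(d) *$[(a+b)^2\mid a,b\ge0]\succeq[a^2+b^2\mid a,b\ge0]$.*

(e) *If $q,q'$ are definite and $q-q'$ has nonnegative entries, then $[q\mid\lambda\ge0]\succeq[q'\mid\lambda\ge0]$.*

The next lemma introduces absolute values as new variables, together with any linear constraints that they satisfy.

**Lemma 2 (Cut).** *Let $\ell$ be a linear map, and let $P,P'$ be polyhedra with*
$$\{(v,|\ell v|):v\in P\}\subseteq P'\subseteq\{(v,r):v\in P,\ |\ell v|\le r\}.$$
*Then $[\,\|\ell v\|^2\mid v\in P]\equiv[\,\|r\|^2\mid(v,r)\in P']_r$.*

*Proof.* Lemma 1(c) rewrites the right side to the left. Conversely, (ABS) rewrites the left side to $[\,\|r'\|^2\mid v\in P,\ |\ell v|\le r']_{r'}$. Introduce a hidden $r$ with $(v,r)\in P'$ and $r\le r'$. Such an $r$ exists, namely $|\ell v|$. Since $0\le r\le r'$, Lemma 1(c) replaces the cost by $\|r\|^2$, and we may then forget $r'$. ∎

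Suppose $q$ is a definite form in some variables $w$, and $\ell$ depends only on $w$. For small $\delta>0$, the form $q-\delta\|\ell w\|^2$ is still definite. Applying Lemma 2 to the remaining summand replaces $q$ by
$$q(w)+\delta\,p(w,r),\qquad p(w,r):=\|r\|^2-\|\ell w\|^2,$$
which is definite in $(w,r)$. We call this *cutting $q$ along $\ell$*. On $|\ell w|\le r$, the new cost rewrites back to $q$ by Lemma 1(c).

The penalty $p$ records case distinctions. Fix a cover of a cone $C$, and let $\ell$ list the linear forms defining its members. For $w,w'\in C$, $|\ell w|\le r$ and $|\ell w'|\le r'$, we have
$$\langle r,r'\rangle-\langle\ell w,\ell w'\rangle\ge0,\ \text{ with equality only if $w,w'$ lie in a common member.}\tag{2}$$
Indeed, equality means that no coordinate of $\ell$ has strictly opposite signs at $w$ and $w'$. Any member containing $w+w'$ then contains both.

Repeated cuts give two standard forms (Appendix B).

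**Lemma 3.** *Let $q$ be definite and $C$ a polyhedral cone. There are a linear map $V$ and a definite form $\tilde q$ with*
$$[q(w)\mid w\in C]\equiv[\tilde q(\lambda)\mid\lambda\ge0,\ w=V\lambda]_\lambda.$$
*Consequently, $V$ maps the nonnegative orthant onto $C$, and $[\tilde q(\lambda)\mid\lambda\ge0]\succeq[q(V\lambda)\mid\lambda\ge0]$.*

**Lemma 4.** *Every conic program is equivalent to one of the form*
$$[q(w)\mid w\ge0,\ x\in X_0+\textstyle\sum_iw_iX_i]_w,\tag{3}$$
*where $q$ is definite, $X_0$ is a polyhedral cone, and the other $X_i$ are nonempty polytopes.*

### 3.3 Completeness of $\mathbf{GQA}^{\geq}$ for $\mathbf{LSRel}$

We need two more tools. The first is geometric, and is proved in Appendix C.

**Lemma 5.** *Let $C$ be a polyhedral cone and $q$ a quadratic form.*

(a) *If $q\ge0$ on $C$, then $C$ has a cover such that $q(u,v)\ge0$ whenever $u,v$ lie in a common member.*

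(b) *Let $y_1,\dots,y_J$ be piecewise linear maps on $C$ with $\frac12\|y_j(w)\|^2\le q(w)$. Then $C$ has a cover such that $\frac12\langle y_i(u),y_j(v)\rangle\le q(u,v)$ for all $i,j$, whenever $u,v$ lie in a common member.*

The second concerns mixtures and duals. For $\theta>0$, the program $\theta G$ is $G$ with its cost multiplied by $\theta$. The sum $G+F$ shares the visible variables and keeps the hidden ones apart. If $G$ is conic with feasible set $P$, its *dual* $G^*$ is the program with feasible set
$$P^*=\{(\xi,\eta):\langle\xi,x\rangle\le\langle\eta,y\rangle\text{ for all }(x,y)\in P\}.$$
Then $P^{**}=P$, and $[\![G^*]\!]$ is the convex conjugate of $[\![G]\!]$ by Fenchel duality [14, Theorem 31.1]. In particular, $[\![G]\!]\ge[\![F]\!]$ implies $[\![F^*]\!]\ge[\![G^*]\!]$. Appendix D proves the following.

**Lemma 6.** *For conic programs, and derivations without the constant $1$:*

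(a) *$G\succeq F$ implies $\theta G\succeq\theta F$ and $F^*\succeq G^*$.*

(b) *If $G\succeq(1-\varepsilon)G+\varepsilon F$ for some $\varepsilon\in(0,1)$, then $G\succeq\frac12G+\frac12F$.*

(c) *If $F^*\succeq\frac12F^*+\frac12G^*$, then $\frac12G+\frac12F\succeq F$.*

The central step reduces a small move from $G$ towards $F$ to a comparison of matrix entries.

**Proposition 3.** *Let $G,F$ be conic programs with $[\![G]\!]\ge[\![F]\!]$. There are $\varepsilon\in(0,1)$, a conic condition $\Phi(x,\mu)$ implying $\mu\ge0$, a definite form $q_1(\mu)$ and a semidefinite form $q_2(\mu)$ such that $q_1-q_2$ has nonnegative entries and*
$$G\succeq[q_1\mid\Phi]_\mu,\qquad[q_2\mid\Phi]_\mu\succeq(1-\varepsilon)G+\varepsilon F.$$
*If $G=[\frac12\|x\|^2]$, then $q_2$ can be taken definite.*

*Proof.* Put $G$ in the form (3), and let $P$ be the feasible set of $F$.

*Step 1: solving $F$ at the vertices.* Each choice $j$ of one vertex of every $X_i$ gives a linear map $x_j(w)$, and $\sum_iw_iX_i$ is the convex hull of the points $x_j(w)$. Let $y_j(w)$ be the minimiser of $F$ at $x_j(w)$. It is piecewise linear, and
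$$\tfrac12\|y_j(w)\|^2=[\![F]\!](x_j(w))\le[\![G]\!](x_j(w))\le q(w).$$
Also, $[\![G]\!]$ vanishes on $X_0$, so $X_0\times\{0\}\subseteq P$.

*Step 2: cutting.* Take the cover of the orthant given by Lemma 5(b), and cut $q$ along the forms $\ell$ that define it. Apply Lemma 3 to one half of the new cost, on the cone $\{(w,r):w\ge0,\ |\ell w|\le r\}$. This introduces variables $\lambda\ge0$ with $(w,r)=\sum_k\lambda_k(w^k,r^k)$. The cost becomes the definite form
$$Q(\lambda)=\tilde q(\lambda)+\tfrac12q(w)+\tfrac\delta2\,p(w,r),$$
where $\tilde q$ is definite and rewrites to $\frac12q(w)$ on $\lambda\ge0$.

Let $p_{kl}$ be the entries of $p$ as a form in $\lambda$. By (2) and the choice of cover, $p_{kl}\ge0$, and
$$p_{kl}=0\ \Longrightarrow\ \tfrac12\langle y_i(w^k),y_j(w^l)\rangle\le q(w^k,w^l)\ \text{ for all }i,j.\tag{4}$$

*Step 3: splitting.* Since the $X_i$ are convex,
$$\textstyle\sum_iw_iX_i=\sum_k\lambda_k\operatorname{conv}_jx_j(w^k).$$
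So for every feasible $(x,\lambda)$ there are $\pi_{kj}\ge0$ with $\sum_j\pi_{kj}=\lambda_k$ and $x-\sum_{k,j}\pi_{kj}x_j(w^k)\in X_0$. As $P$ is a convex cone, the vector $y=\sum_{k,j}\pi_{kj}y_j(w^k)$ satisfies $(x,y)\in P$.

For each $k$, let $y^{k1},y^{k2},\dots$ be the *distinct* vectors among the $y_j(w^k)$. Collect the corresponding $\pi_{kj}$ into sums $\mu_{k1},\mu_{k2},\dots$. Then
$$\textstyle\lambda_k=\sum_a\mu_{ka},\qquad w=\sum_k\lambda_kw^k,\qquad y=\sum_{k,a}\mu_{ka}y^{ka}$$
are linear in $\mu$. Let $\Phi$ say that $\mu\ge0$, that $(x,w)$ is feasible in (3), and that $(x,y)\in P$. We have shown $G\succeq[Q\mid\Phi]_\mu$.

For small $\kappa>0$, the form $Q-\kappa\|\lambda\|^2$ is semidefinite. Repeated use of Lemma 1(d) then rewrites $Q$ to
$$q_1:=Q-\kappa\|\lambda\|^2+\kappa\|\mu\|^2,$$
which is definite in $\mu$. For $0<\varepsilon<\frac12$, put
$$q_2:=\tilde q(\lambda)+(\tfrac12-\varepsilon)q(w)+\tfrac\varepsilon2\|y\|^2.$$
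On $\mu\ge0$ this rewrites to $(1-\varepsilon)q(w)+\frac\varepsilon2\|y\|^2$. Hence $[q_2\mid\Phi]_\mu\succeq(1-\varepsilon)G+\varepsilon F$.

*Step 4: comparing entries.* The entry of $q_1-q_2$ at $(ka,lb)$ is
$$\tfrac\delta2p_{kl}+\varepsilon\big(q(w^k,w^l)-\tfrac12\langle y^{ka},y^{lb}\rangle\big),\tag{5}$$
minus $\kappa$ if $k=l$ and $a\ne b$. Choose $\varepsilon$ so small that (5) is positive whenever $p_{kl}>0$. When $p_{kl}=0$, it is nonnegative by (4). When $k=l$ and $a\ne b$, it is strictly positive, because $y^{ka}\neq y^{kb}$ gives
$$\tfrac12\langle y^{ka},y^{kb}\rangle<\tfrac14\big(\|y^{ka}\|^2+\|y^{kb}\|^2\big)\le q(w^k).$$
So all entries are nonnegative once $\kappa$ is small enough.

Finally, if $G=[\frac12\|x\|^2]$, then Lemma 3 gives a form (3) in which every $X_i$ is a point. There is only one choice $j$, so $\mu=\lambda$ and $q_2$ is definite. ∎

Lemma 1(e) connects $q_1$ to $q_2$ only when $q_2$ is definite. The last clause of Proposition 3 lets us remove this restriction by duality.

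**Lemma 7.** *If $q_1$ is definite, $q_2$ is semidefinite, and $q_1-q_2$ has nonnegative entries, then $[q_1\mid\mu\ge0]\succeq[q_2\mid\mu\ge0]$.*

*Proof.* Write $q_2(\mu)=\frac12\|B\mu\|^2$, and put
$$H=[q_1(\mu)\mid\mu\ge0,\ x=B\mu]_\mu,\qquad E=[\tfrac12\|x\|^2].$$
Lemma 1(e), applied to $q_1$ and $\frac12(q_1+q_2)$, gives $H\succeq\frac12H+\frac12E$.

We have $[\![H]\!]\ge[\![E]\!]$ and $E^*=E$, so $[\![E]\!]\ge[\![H^*]\!]$. The last clause of Proposition 3, together with Lemmas 1(e) and 6(b), gives $E\succeq\frac12E+\frac12H^*$. By Lemma 6(c), $\frac12H+\frac12E\succeq E$.

Thus $H\succeq E$. Now $[q_1\mid\mu\ge0]$ rewrites to $H$ evaluated at $B\mu$ under the constraint $\mu\ge0$, and hence to $[q_2\mid\mu\ge0]$. ∎

*Proof of Theorem 1.* Let $[\![G]\!]\ge[\![F]\!]$, and suppose first that both programs are conic. Proposition 3 and Lemmas 7 and 6(b) give $G\succeq\frac12G+\frac12F$. The same argument for the pair $F^*,G^*$ gives $F^*\succeq\frac12F^*+\frac12G^*$. By Lemma 6(c),
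$$G\succeq\tfrac12G+\tfrac12F\succeq F.$$

Now take arbitrary programs. If $G$ has empty feasible set, use (Z) to give both programs the same number of squares, and apply Proposition 1. Otherwise both feasible sets are nonempty. Homogenise each of them, replacing $Av\le b$ by $Av\le tb,\ t\ge0$, with $t$ visible. The resulting conic programs satisfy $[\![\hat G]\!]\ge[\![\hat F]\!]$ for $t>0$, by scaling.

For $t=0$, let $(x,0,w)$ and $(x_0,1,w_0)$ be feasible for $\hat G$. For each $\tau>0$, some $y_\tau$ with $\|y_\tau\|\le\|w+\tau w_0\|$ is feasible for $\hat F$ at $(x+\tau x_0,\tau)$. A limit point as $\tau\to0$ shows that $[\![\hat F]\!](x,0)\le\frac12\|w\|^2$.

Hence $\hat G\succeq\hat F$, and setting $t=1$ gives $G\succeq F$. ∎

**Remark.** Axiom (ABS) does not follow from the others. Each of them leaves the vector $y$ in (1) unchanged, rotates it, deletes a coordinate, or appends a zero. A derivation from them therefore carries one feasible set into the other by a single linear map on $y$. For (ABS) this would require a linear function $r(x)\ge|x|$ on $\mathbb R$.

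## 4 Axiomatising Quadratic Programs

### 4.1 Convex Programs

Linear costs, as in linear programming or $\ell_1$-regularisation, are not sums of squares. To express them we add a generator with cost $-\frac12x^2$. Costs now lie in $[-\infty,\infty]$, with $\infty+(-\infty)=\infty$. Every quadratic polynomial is a difference of sums of squares; for instance, $s=\frac12(s+1)^2-\frac12s^2-\frac12$. So the diagrams denote exactly the value functions of quadratic programs.

Let $\mathbf{GQA}^{\pm}$ extend $\mathbf{GQA}^{\geq}$ by this generator and the sound axioms (INV) and (BOT). By (INV) and Lemma 1(a), the diagram $[c\mid\Phi]_z$ depends, up to $\equiv$, only on the polynomial $c$. Subtracting $a^2+b^2$ from both sides of Lemma 1(d) gives
$$[ab\mid a,b\ge0]\succeq[0\mid a,b\ge0].\tag{6}$$
By (BOT) and (INV), $[c+s]_s\equiv[s]_s$ for every quadratic $c$ not involving $s$. Call $[c\mid\Phi]_z$ *convex* if the polynomial $c$ is convex.

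**Theorem 2.** *Let $G$ be any diagram of $\mathbf{GQA}^{\pm}$ and $F$ a convex one. Then $G\succeq F$ if and only if $[\![G]\!]\ge[\![F]\!]$.*

*Proof.* Assume $[\![G]\!]\ge[\![F]\!]$. Write $G=[c\mid(x,z)\in S]_z$. We may assume $S\ne\emptyset$, as in the proof of Theorem 1. The cost of $F$ is a sum of squares plus an affine form. Bounding the latter by a new variable $s$, and using (6) with $b=1$, we obtain
$$F\equiv[\tfrac12\|y\|^2+s\mid(x,y,s)\in P]_{y,s},$$
where $P$ is closed upwards in $s$.

Suppose $P$ does not constrain $s$. Let $D_G\subseteq D_F$ be the projections of $S$ and $P$ onto $x$. Then
$$G\succeq[c+s\mid S]_{z,s}\equiv[s\mid x\in D_G]_s\succeq[s\mid x\in D_F]_s\equiv F.$$

Otherwise $s$ is bounded below on $P$ by an affine function of $(x,y)$. So $F$ has a unique minimiser $(y,s)$ at each feasible $x$. It is continuous and piecewise affine, hence Lipschitz.

Homogenise $S$, $P$ and $c$, and write $v=(x,z,t)$. The map $v\mapsto t\cdot(y,s)(x/t)$, being Lipschitz, extends to a piecewise linear map $(y(v),s(v))$ on $\hat S$. By continuity, for all $v\in\hat S$,
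$$(x,y(v),s(v),t)\in\hat P,\qquad h(v):=\hat c(v)-\tfrac12\|y(v)\|^2-t\,s(v)\ge0.$$
By Lemma 5(a), $\hat S$ has a cover on each member of which $y$ and $s$ are linear and the bilinear form of $h$ is nonnegative. Let $\ell$ list the forms defining this cover. Prescribing a weak sign for each coordinate of $\ell$ cuts $\hat S$ into cones. Let $v^1,\dots,v^m$ include generators for all of them. Then the cone generated by the points $(v^k,|\ell v^k|)$ contains the graph of $|\ell|$ over $\hat S$.

For any $L>0$, add $L\|\ell v\|^2-L\|\ell v\|^2$ to the cost of $G$, and apply Lemma 2 to the positive summand. This gives
$$G\succeq[\hat c(v)+Lp(v,r)\mid\lambda\ge0,\ (v,r)=\textstyle\sum_k\lambda_k(v^k,|\ell v^k|),\ t=1]_{z,t,r,\lambda}.$$
Put $y=\sum_k\lambda_ky(v^k)$ and $s=\sum_k\lambda_ks(v^k)$. The constraints imply $(x,y,s)\in P$.

Consider $\hat c+Lp-\frac12\|y\|^2-ts$ as a form in $\lambda$. By (2), its entries are nonnegative wherever $p_{kl}=0$. For large $L$ the other entries are nonnegative too. Removing them one at a time by (6) leaves the cost $\frac12\|y\|^2+s$, and so $G\succeq F$. ∎

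### 4.2 Non-Convex Programs

The *arity* of an axiom is its number of boundary wires. The axioms in Figure 1 have bounded arity. We show that no such system can remove the convexity hypothesis from Theorem 2. We use the following fact, proved in Appendix E.

**Lemma 8.** *For every quadratic program with parameter $u$, there are finitely many affine maps of $u$ such that, whenever the optimal value is finite, one of them gives a minimiser.*

**Theorem 3.** *No sound set of axioms of bounded arity, finite or infinite, derives all valid inequalities between diagrams in the generators of $\mathbf{GQA}^{\pm}$.*

*Proof.* Let $m\ge1$ bound the arities, take $n>m$, and put $g(x)=\|x\|^2-\frac12$ on $\mathbb R^n$. Using a disjunctive lift in the style of [2], define
$$G=[0\mid\|x\|_\infty\le1],\qquad F=[c\mid x=a+b,\ \|a\|_\infty\le\theta,\ \|b\|_\infty\le1-\theta]_{a,b,\theta},$$
$$c=c_0+L\theta(1-\theta),\qquad c_0=\big(\|a\|^2-\tfrac\theta2\big)-\big(\|b\|^2-\tfrac{1-\theta}2\big).$$
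The choices $\theta=1$ and $\theta=0$ cost $g(x)$ and $-g(x)$ respectively. Hence $[\![G]\!]\ge[\![F]\!]>-\infty$.

There is a constant $K$ with $|c_0-g(x)|\le K(1-\theta)$ and $|c_0+g(x)|\le K\theta$ on the feasible set. Fix $L>2K$. Then, at any feasible point,
$$g(x)=0\ \text{ and }\ c\le0\quad\Longrightarrow\quad\theta\in\{0,1\}.\tag{7}$$

Suppose there is a derivation from $G$ to $F$. Call a polynomial in $x$ *small* if it is nonzero, has degree at most two, and has quadratic part of rank at most $m$. We claim that every diagram in the derivation has the following property.

> There are finitely many small polynomials, and finitely many affine maps assigning values to all wires as functions of $x$, such that every point of the open cube where none of the polynomials vanishes has a neighbourhood on which one of these assignments is feasible with cost at most $0$.

This holds for $G$. Consider a rewrite of $s$ to $t$, and one of the assignments for the diagram before it. The values $u(x)$ on the boundary of $s$ are at most $m$ affine functions of $x$. Where the assignment is feasible, soundness gives $[\![t]\!](u(x))\le[\![s]\!](u(x))<\infty$. Also $[\![t]\!](u(x))>-\infty$, because the new diagram is bounded below by $[\![F]\!]$.

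Keep the assignment outside $s$, and fill in $t$ with the best feasible candidate from Lemma 8. This does not increase the cost. The choice of candidate is determined by the signs of finitely many polynomials of degree at most two in $u(x)$. Each of these is identically zero or small as a polynomial in $x$. Adding the small ones to our list proves the claim.

A polynomial of degree at most two that vanishes on a nonempty open part of the sphere $g=0$ is a multiple of $g$. Since $n>m$, it is not small. So some point $x_0$ of the sphere avoids the zeros of all the polynomials listed for $F$.

Near $x_0$ we obtain an affine feasible choice of $(a,b,\theta)$ with $c\le0$. By (7), the affine function $\theta$, which takes values in $[0,1]$, equals $0$ or $1$ at $x_0$. It is therefore constant. Then $c$ equals $g$ near $x_0$, or $-g$ near $x_0$. Both take positive values there, a contradiction. ∎

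## 5 Applications

### 5.1 Convex Conjugation

The authors of [16] conjecture that the colour-swap symmetry of graphical linear algebra extends to GQA, fixing $\mathsf N$ and acting as convex conjugation. Lemma 6(a) establishes this for states without the constant $1$, and extends it to inequalities. The operation $(-)^*$ fixes $\mathsf N$, sends a subspace to its orthogonal complement, and reverses derivations. It exchanges (D) with (Z), and it preserves (RI) and (ABS).

### 5.2 Copositivity

A symmetric matrix $M$ is *copositive* if $x^TMx\ge0$ for all $x\ge0$. Choose $L>0$ so that $LI+M$ is semidefinite. By Theorem 1, $M$ is copositive if and only if
$$[x^T(LI+M)x\mid x\ge0]\succeq[L\|x\|^2\mid x\ge0].$$
The axioms therefore certify every copositive matrix, including those on the boundary of the copositive cone, through convex problems only. It also follows from [13] that deciding $\succeq$ for programs given by rational matrices is coNP-hard.

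## 6 Conclusions

One equation connects the calculi for least squares and for polyhedra into a complete theory. An inverse for the quadratic generator extends completeness to all convex quadratic programs, while non-convex programs admit no axiomatisation of bounded arity.

Two questions remain open. First, the derivations in Theorem 2 use the non-convex generator even when both endpoints are convex. We do not know whether finitely many axiom schemes between convex programs with linear costs suffice. Our proof of Theorem 1 does not extend directly, because Lemma 5(b) relies on strict convexity. Second, as in GPA, we obtain an equation from two inequalities. We do not know whether $\mathbf{LSRel}$ has a purely equational presentation of bounded arity.

## References

1. Ahmadi, A.A., Dash, S., Hua, Y., Stellato, B.: Disjunctive sum of squares. arXiv:2605.28674 (2026)
2. Balas, E.: Disjunctive programming. Annals of Discrete Mathematics 5 (1979)
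3. Bemporad, A., Morari, M., Dua, V., Pistikopoulos, E.N.: The explicit linear quadratic regulator for constrained systems. Automatica 38 (2002)
4. Boisseau, G., Piedeleu, R.: Graphical piecewise-linear algebra. FoSSaCS (2022). arXiv:2111.03956
5. Bonchi, F., Di Giorgio, A., Sobociński, P.: Diagrammatic polyhedral algebra. FSTTCS (2021). arXiv:2105.10946
6. Bonchi, F., Piedeleu, R., Sobociński, P., Zanasi, F.: Graphical affine algebra. LICS (2019)
7. Booth, R.I., Carette, T., Comfort, C.: Complete equational theories for classical and quantum Gaussian relations. arXiv:2403.10479 (2024)
8. Bundfuss, S., Dür, M.: Algorithmic copositivity detection by simplicial partition. Linear Algebra and its Applications 428 (2008)
9. Buskes, G., van Rooij, A.: Almost f-algebras: commutativity and the Cauchy–Schwarz inequality. Positivity 4 (2000)
10. Frank, M., Wolfe, P.: An algorithm for quadratic programming. Naval Research Logistics Quarterly 3 (1956)
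11. Gao, D., Shaikh, R.A., Kissinger, A.: Graphical algebraic geometry: from ideals and varieties to quantum calculi. arXiv:2605.13993 (2026)
12. Hanks, T., She, B., Hale, M., Patterson, E., Klawonn, M., Fairbanks, J.: Modeling model predictive control: a category theoretic framework for multistage control problems. arXiv:2305.03820 (2023)
13. Murty, K.G., Kabadi, S.N.: Some NP-complete problems in quadratic and nonlinear programming. Mathematical Programming 39 (1987)
14. Rockafellar, R.T.: Convex Analysis. Princeton University Press (1970)
15. Stein, D., Samuelson, R.: Towards a compositional framework for convex analysis (with applications to probability theory). arXiv:2312.02291 (2023)
16. Stein, D., Zanasi, F., Piedeleu, R., Samuelson, R.: Graphical quadratic algebra. arXiv:2403.02284 (2024)
17. Lee, J.H., Li, X., Pham, T.-S.: An extension of the Frank–Wolfe theorem. arXiv:2612.08692 (2026)

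## Appendix

### A Basic Laws

*Proof of Lemma 1.* (a) We follow [16]. Suppose $\|Av\|^2=\|Bv\|^2$ for all $v$, where we append a coordinate $1$ to $v$ in the affine case. Pad $A$ and $B$ with zero rows using (Z), so that $B=RA$ with $R$ orthogonal. Now $R$ is a product of plane rotations and sign changes. Rotations preserve the diagram by (RI). Sign changes preserve it because the right side of (ABS) is symmetric in $x$.

(c) Hide a fresh copy $r'$ of $r$ and move the cost onto it. Keep only the constraint $|z|\le r'$ on $r'$, and apply (ABS).

(b) By (ABS), (c) with $0$ in place of $z$, and (Z),
$$[x^2]\equiv[r^2\mid|x|\le r]_r\succeq[0^2\mid|x|\le r]_r\equiv[0].$$
Use this to drop the squares making up $q-q'$.

(d) On $a,b\ge0$ we have $|a-b|\le a+b$. So (c) rewrites $\frac12(a+b)^2+\frac12(a+b)^2$ to $\frac12(a+b)^2+\frac12(a-b)^2=a^2+b^2$.

(e) Write $q-q'=\sum_{k\le l}n_{kl}\lambda_k\lambda_l$ with $n_{kl}\ge0$. Pass from $q$ to $q'$ in $M$ rounds, each subtracting the terms $\frac1Mn_{kl}\lambda_k\lambda_l$ one at a time. Every intermediate form lies within $O(1/M)$ of the segment from $q$ to $q'$. For large $M$, their eigenvalues are therefore bounded below by a positive constant independent of $M$.

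A step with $k=l$ is an instance of (b). For $k\ne l$, split off $\frac{n_{kl}}{2M}(\lambda_k+\lambda_l)^2$ from the current form. For large $M$ the remainder is semidefinite, and applying (d) to the square performs the step. ∎

### B Standard Forms

*Proof of Lemma 3.* Cut $q$ along the coordinates of $w$. This replaces $C$ by the pointed cone $\{(w,r):w\in C,\ |w|\le r\}$. Its slack variables identify it with the intersection of an orthant and a subspace. Extend the cost to a definite form on the ambient space. It suffices to remove the equations defining the subspace one at a time, each time obtaining a new orthant and a definite cost. The remaining equations are carried along by substitution.

After rescaling coordinates, an equation reads $\sum_{i\le I}a_i=\sum_{j\le J}b_j$. Denote the other coordinates by $c$. If $I=0$ or $J=0$, the equation forces some coordinates to vanish, and we delete them.

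Otherwise, put $A_i=a_1+\dots+a_i$ and $B_j=b_1+\dots+b_j$, and cut along all the forms $\ell_{ij}=A_i-B_j$. To specify the polyhedron $P'$ of Lemma 2, let $\pi$ be a nonnegative $I\times J$ matrix with row sums $a$ and column sums $b$. Define
$$\alpha_{ij}=\sum_{i'\le i,\ j'>j}\pi_{i'j'},\qquad\beta_{ij}=\sum_{i'>i,\ j'\le j}\pi_{i'j'},\qquad r_{ij}=\alpha_{ij}+\beta_{ij}.$$
Let $P'$ be the image of the orthant under $(\pi,c)\mapsto(a,b,c,r)$.

Since $\ell_{ij}=\alpha_{ij}-\beta_{ij}$, we have $|\ell|\le r$ on $P'$. Given $a$ and $b$ with equal sums, the classical north-west corner rule takes $\pi_{ij}$ to be the length of $[A_{i-1},A_i]\cap[B_{j-1},B_j]$. For this choice $\alpha_{ij}\beta_{ij}=0$, so $r=|\ell|$. Thus Lemma 2 applies.

The map $(\pi,c)\mapsto(a,b,c,r)$ is injective, because
$$\textstyle\sum_{i'\le i,\ j'\le j}\pi_{i'j'}=\frac12(A_i+B_j-r_{ij}).$$
So the new cost is definite in $(\pi,c)$, as required.

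For the consequences, soundness shows that $V$ maps the orthant onto $C$. Moreover, $[\tilde q(\lambda)\mid\lambda\ge0]$ rewrites to the right side of the equivalence evaluated at $w=V\lambda$, and hence to the left side. ∎

*Proof of Lemma 4.* Write $G=[\frac12\|w\|^2\mid Ax\le Bw]_w$. Let
$$P_w=\{x:Ax\le Bw\},\qquad X_0=\{x:Ax\le0\},\qquad C=\{w:P_w\ne\emptyset\},$$
and let $\Gamma$ be the cone generated by the rows of $A$. For $e\in\Gamma$ and $w\in C$, put $h_e(w)=\max\{\langle e,x\rangle:x\in P_w\}$. By linear programming duality, $h_e$ is a minimum of finitely many linear forms on $C$.

Choose a finite set $E\subseteq\Gamma$ containing the rows of $A$, and generators for every intersection of cones generated by subsets of the rows. We claim that, for any finitely many $w^k\in C$ and $\lambda\ge0$,
$$\langle e,x\rangle\le\textstyle\sum_k\lambda_kh_e(w^k)\ \text{ for all }e\in E\quad\Longrightarrow\quad x\in X_0+\sum_k\lambda_kP_{w^k}.\tag{8}$$

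To see this, take $e_0\in\Gamma$, and let $x^k$ maximise $e_0$ on $P_{w^k}$. Let $\Gamma_k$ be the cone generated by the rows active at $x^k$. It contains $e_0$, and $h_e(w^k)=\langle e,x^k\rangle$ for all $e\in\Gamma_k$. So $e\mapsto\sum_k\lambda_kh_e(w^k)$ is linear on $\Gamma\cap\bigcap_k\Gamma_k$, a cone generated by elements of $E$. The inequality in (8) therefore holds for $e_0$ too. These inequalities, for all $e_0\in\Gamma$, define the polyhedron on the right of (8), which proves the claim.

Now express the constraint of $G$ as $w\in C$ together with the inequalities $\langle e,x\rangle\le b(w)$, where $e\in E$ and $b$ ranges over the forms whose minimum is $h_e$. If two inequalities have the same $e$ and right sides $b,b'$, cut along $b-b'$. By Lemma 2, we may replace them by
$$|b-b'|\le r,\qquad\langle e,x\rangle\le\tfrac12(b+b'-r).$$
Repeating this until each $e$ occurs once, we obtain
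$$G\equiv[q'(v)\mid v\in C',\ \langle e,x\rangle\le m_e(v)\text{ for }e\in E]_v.$$
Here $v$ consists of $w$ and the cut variables, $q'$ is definite, and each $m_e$ is linear with $m_e(v)\le h_e(w)$ on the cone $C'$. Undoing the cuts rewrites $q'$ to $\frac12\|w\|^2$ on $C'$.

Apply Lemma 3 to $q'$ and $C'$. Write $v=\sum_k\lambda_kv^k$, and let $w^k$ be the $w$-part of $v^k$. By (8),
$$G\succeq[\tilde q(\lambda)\mid\lambda\ge0,\ x\in X_0+\textstyle\sum_k\lambda_kP_{w^k}]_\lambda.$$
Conversely, this constraint implies $x\in P_w$ for $w=\sum_k\lambda_kw^k$, and $\tilde q$ rewrites to $\frac12\|w\|^2$ on $\lambda\geq0$. So the two programs are equivalent. Each $P_{w^k}$ is the sum of $X_0$ and a polytope, which gives the form (3). ∎

### C Covers

*Proof of Lemma 5.* (a) We use induction on the number of generators $v_1,\dots,v_n$ of $C$. The case $n=0$ is trivial. Let $u=\sum_l\theta_lv_l$ minimise $q$ on the convex hull of the generators. Optimality gives $q(u,v_l)\ge q(u)\ge0$ for all $l$.

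Let $C_l$ be generated by all the generators except $v_l$. The cones $\mathbb R_+u+C_l$ cover $C$: from any nonnegative coefficient vector, subtract the largest multiple of $\theta$ that leaves it nonnegative. By induction, each $C_l$ has a suitable cover. Adding $\mathbb R_+u$ to its members keeps the bilinear form nonnegative.

(b) The required property passes to subcones, so we may refine covers repeatedly. We may thus assume that each $y_j$ is linear on $C$, and treat one pair $(i,j)$ at a time. Put
$$b_{ij}(u,v)=q(u,v)-\tfrac12\langle y_i(u),y_j(v)\rangle,\qquad D=y_i-y_j.$$
By (a), we may assume that $b_{ii}$ and $b_{jj}$ are nonnegative on $C\times C$. We may also assume that each coordinate of $D$ has constant weak sign on $C$.

Let $C_0$ be the cone spanned by those generators of $C$ that lie in $\ker D$, and let $K$ be the convex hull of the others. By the sign condition, $D$ does not vanish on $K$.

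If $u\in C_0$, then $b_{ij}(u,v)=b_{jj}(u,v)\ge0$ for all $v\in C$. If $v\in C_0$, then $b_{ij}(u,v)=b_{ii}(u,v)\ge0$ for all $u\in C$. This settles the case $K=\emptyset$. For $u\in K$,
$$b_{ij}(u,u)=\tfrac12\big(b_{ii}(u,u)+b_{jj}(u,u)\big)+\tfrac14\|Du\|^2>0.$$
By compactness, $K$ is a finite union of polytopes $K'$ with $b_{ij}>0$ on $K'\times K'$. The cones $C_0+\mathbb R_+K'$ cover $C$, and $b_{ij}$ is nonnegative on each of them by bilinearity. ∎

### D Mixtures and Duals

*Proof of Lemma 6.* (a) Scaling the argument of every $\mathsf N$ by $\sqrt\theta$ turns each axiom into a derivable inequality. This proves the first claim.

For the second, it suffices to consider one rewrite. A rewrite by an axiom of GPA enlarges the feasible set, and hence shrinks its dual. So Proposition 1 applies.

For any other axiom, let $L_1,L_2$ be the feasible sets of its two sides. The feasible sets before and after the rewrite have the form
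$$P_i=\{(x,y,y'):\exists u.\ (x,u,y')\in K,\ (u,y)\in L_i\},$$
where $K$ is a polyhedral cone describing the context. The polar of an intersection of polyhedral cones is the sum of their polars. Hence
$$P_i^*=\{(\xi,\eta,\eta'):\exists\sigma.\ (\xi,\sigma,\eta')\in K',\ (\sigma,\eta)\in L_i^*\},$$
where $K'$ consists of the triples with $\langle\xi,x\rangle\le\langle\sigma,u\rangle+\langle\eta',y'\rangle$ on $K$.

The dual programs are thus obtained by placing $L_1^*$ and $L_2^*$ in a common context. It remains to check that these two are equivalent. The cones $\{y=u\}$, $\{y=Ru\}$ and $\{|u|\le y\}$ are self-dual, so (RI) and (ABS) are their own duals. The axioms (D) and (Z) are dual to each other.

(b) First, $(\alpha+\beta)G\equiv\alpha G+\beta G$ for $\alpha,\beta>0$. From left to right, duplicate the hidden variables. From right to left, the weighted mean $\bar y=(\alpha y+\beta y')/(\alpha+\beta)$ is feasible by convexity, and Lemma 1(b) rewrites $\alpha\|y\|^2+\beta\|y'\|^2$ to $(\alpha+\beta)\|\bar y\|^2$.

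In a mixture $(1-s)G+sF$, we may therefore split off a fraction $\alpha\in(0,1)$ of the first summand and apply the hypothesis to it, using (a). This raises the weight of $F$ to $s+\alpha(1-s)\varepsilon$. Starting from $G$, finitely many such steps reach the weight $\frac12$ exactly.

(c) By (a), $(\frac12F^*+\frac12G^*)^*\succeq F$. Let $(x,y)$, $(x,w)$, $(\xi,\eta)$ and $(\xi,\omega)$ be feasible for $F$, $G$, $F^*$ and $G^*$ respectively. Then
$$\langle\xi,x\rangle\le\Big\langle\tfrac{\eta}{\sqrt2},\tfrac{y}{\sqrt2}\Big\rangle+\Big\langle\tfrac{\omega}{\sqrt2},\tfrac{w}{\sqrt2}\Big\rangle.$$
So the feasible set of $\frac12F+\frac12G$ is contained in that of $(\frac12F^*+\frac12G^*)^*$, and Proposition 1 concludes. ∎

### E Affine Minimisers

Lemma 8 is a standard fact of parametric programming; see also [17, Claim 3.2].

*Proof of Lemma 8.* Write each hidden variable as a difference of two nonnegative ones, so that the feasible set at any parameter $u$ contains no line. A finite optimal value is attained, by the Frank–Wolfe theorem [10]. Choose a minimiser whose set $I$ of active constraints is maximal.

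This point is a local minimiser on the affine space where the constraints in $I$ are tight. The Hessian is therefore semidefinite on the directions of that space. It is in fact definite. Otherwise the cost would be constant along a line in that space, and moving along the line would activate a further constraint.

The minimiser is thus the unique critical point on that affine space. It is given by an affine function of $u$ that depends only on $I$, and there are finitely many sets $I$. ∎
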